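\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\etal}{et~al.}
\newcommand{\msr}[1]{\textup{MSR-$#1$}}
\newcommand{\dm}[1]{\textup{$#1$-Dimensional-Matching}}
\newcommand{\sat}{\textup{3-Occ-Max-SAT}}

\begin{document}

\title{\bf A short proof of the inapproximability of\\ maximal strip recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Genomic maps contain errors that hide the syntenic blocks shared by related species.
The problem Maximal Strip Recovery (\msr{d}) asks to delete markers from $d$ maps
so that the remaining markers form common strips of the largest total length.
Jiang proved that \msr{d} is APX-hard for every $d \ge 2$,
even on permutations with all markers in positive orientation,
and gave explicit lower bounds for $d = 2,3,4$
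and an asymptotic lower bound of $\Omega(d/\log d)$.
That proof consists of four reductions,
and the reduction for two maps requires an eight-step normalization of solutions.
We derive the whole theorem from one construction and one counting argument,
with no dummy markers and no normalization.
The construction loses arbitrarily little in the approximation ratio,
so the three explicit bounds also improve.
\end{abstract}

\section{Introduction}

Two genomes are commonly compared through their syntenic blocks,
which are stretches of genes that the genomes have in common.
A few misplaced markers in a genomic map can break up such a block.
To remove them, Zheng, Zhu, and Sankoff~\cite{ZZS07}
proposed \emph{Maximal Strip Recovery} for two maps.
Chen, Fu, Jiang, and Zhu~\cite{CFJZ09} defined the problem \msr{d} for $d$ maps
and gave a $2d$-approximation.

In general each marker has an orientation,
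and a block may appear reversed and negated.
For lower bounds it is enough to treat the \emph{basic version},
in which the markers are distinct and all positive, so that no reversal can occur:
\begin{description}
\item{INSTANCE:}
Permutations $G_1,\ldots,G_d$, called \emph{maps}, of one set of \emph{markers}.
\item{QUESTION:}
Choose disjoint sequences of at least two markers each, called \emph{strips},
of maximum total length,
such that deleting all other markers turns every map
into a concatenation of the strips in some order.
\end{description}
Strips are sometimes required to be maximal.
This makes no difference, because merging strips preserves their total length.
As an example, take the two maps
$$
1\;\;2\;\;3\;\;4\;\;5\;\;6
\qquad\text{and}\qquad
4\;\;5\;\;1\;\;6\;\;2\;\;3.
$$
Deleting the marker $6$ leaves the strips
$\langle 1,2,3 \rangle$ and $\langle 4,5 \rangle$, of total length $5$.

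Wang and Zhu~\cite{WZ09} showed that \msr{2} is NP-hard,
and Bulteau, Fertin, and Rusu~\cite{BFR13} showed APX-hardness
for a variant that limits the gaps inside a strip.
The main theorem of Jiang~\cite[Theorem~1]{Ji11} states that
the basic version of \msr{d} is APX-hard for all $d \ge 2$,
with inapproximability factors
$1.000431$ for $d=2$, $1.002114$ for $d=3$, $1.010661$ for $d=4$,
and $\Omega(d/\log d)$ in general.
We give a short proof of this theorem, in the following stronger form:

\begin{theorem}\label{thm:main}
The basic version of \msr{d} is APX-hard for every $d \ge 2$.
Furthermore, for the basic version, it is NP-hard to approximate
\begin{enumerate}
\item[\textup{(1)}] \msr{2} within any constant less than $464/463 = 1.002159\ldots$,
\item[\textup{(2)}] \msr{3} within any constant less than $95/94 = 1.010638\ldots$,
\item[\textup{(3)}] \msr{4} within any constant less than $48/47 = 1.021276\ldots$,
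\item[\textup{(4)}] \msr{d} within $\Omega(d/\log d)$.
\end{enumerate}
\end{theorem}

The difficulty in a reduction to \msr{d} is that
markers of different gadgets can form unintended strips.
Jiang's four reductions eliminate these strips,
either with two additional maps
or with dummy markers and exchange arguments.
For $d=2$ this takes six kinds of markers and eight rounds of normalization.
We allow unintended strips and only bound their contribution.
Each gadget is repeated $N$ times in place,
with the copies in descending order in the first map and ascending order in the others.
Then every unintended adjacency in a strip
must cross a boundary between the copies of one gadget and those of the next,
and each boundary is crossed at most once.
The intended solution grows in proportion to $N$,
while the number of boundaries stays fixed.

Several ingredients come from earlier work.
From Jiang~\cite{Ji11} we take
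the representation of a choice by a pair of markers,
the use of opposite orders to keep markers out of a common strip,
and the gadget for hyper-edges in Section~\ref{sec:msrd}.
The encoding of formulas in Section~\ref{sec:msr2}
is Karp's reduction from satisfiability to clique~\cite{Ka72}, in complementary form.
Encodings of formulas by two families of intervals were used for scheduling problems
by Spieksma~\cite{Sp99} and by van Bevern \etal~\cite{BMNW15},
the latter with short paths and cliques as here.
Taking many copies to absorb an additive error is a standard device.
Our contribution is the arrangement of the copies described above,
together with its analysis in Lemma~\ref{lem:sound}.

Section~\ref{sec:pre} states the known results that we use.
Section~\ref{sec:red} contains the construction and its analysis.
Sections \ref{sec:msr2} and~\ref{sec:msrd} apply it to formulas and to hypergraphs,
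and Section~\ref{sec:remarks} closes with two remarks.

\section{Preliminaries}
\label{sec:pre}

\paragraph{AP-reduction.}
A solution to a maximization problem is \emph{$r$-approximate}
if its value is at least $1/r$ times the optimum.
An \emph{AP-reduction} from X to Y, with constant $\alpha$,
consists of two algorithms that take a rational parameter $r>1$
and run in polynomial time for each fixed $r$.
The first maps an instance of X to an instance of Y.
The second maps any $r$-approximate solution of the latter
to a $(1+\alpha(r-1))$-approximate solution of the former.
As usual, APX-hardness refers to these reductions~\cite[Chapter~8]{ACG+99}.

\paragraph{APX-hard optimization problems.}
We start from two standard problems.
The bounds quoted for them come from papers that are also used in~\cite{Ji11}.
\begin{itemize}

\item
In \sat\ we are given a CNF formula in which each variable occurs at most three times,
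and we seek an assignment that satisfies as many clauses as possible.
We assume that no clause mentions a variable twice.
(A repeated literal can be dropped,
and a tautological clause can be replaced by a new variable.)
This problem is APX-hard~\cite[Chapter~8]{ACG+99}.
By Berman and Karpinski~\cite{BK03},
it is NP-hard to approximate within any constant less than $464/463$,
even if each clause has exactly two literals.

\item
In \dm{d} we are given a set $E \subseteq V_1 \times \cdots \times V_d$ of hyper-edges,
where the vertex sets $V_i$ are disjoint,
and we seek a largest set of pairwise-disjoint hyper-edges.
By Chleb\'ik and Chleb\'ikov\'a~\cite{CC06},
this problem is NP-hard to approximate within any constant less than
$95/94$ for $d=3$ and $48/47$ for $d=4$,
even if each vertex lies in exactly two hyper-edges.
By Hazan, Safra, and Schwartz~\cite{HSS06},
it is NP-hard to approximate within $\Omega(d/\log d)$.

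\end{itemize}

\paragraph{Layouts.}
We describe both problems in one notation.
A \emph{$d$-layout} consists of a nonempty finite set of \emph{items}
and $d$ lists of nonempty words over the items, called \emph{tracks}, such that
\begin{enumerate}
\item[(L1)]
in each track, each item occurs exactly twice, both times in the same word;
\item[(L2)]
any two distinct items lie in different words in at least one track.
\end{enumerate}
Two distinct items \emph{conflict} if, in some word,
one of them occurs between the two occurrences of the other.
A set of items is \emph{independent} if no two of them conflict.
We write $k^*$ for the largest size of an independent set; note that $k^* \ge 1$.

\section{A reduction from layouts to \msr{d}}
\label{sec:red}

\subsection{Construction of the genomic maps}

Fix $d \ge 2$.
Take a $d$-layout with $B$ words in total, and a positive integer $N$.
For each item $u$ and each $c \in \{1,\ldots,N\}$,
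create two markers $a_u^c$ and $b_u^c$, both positive.
For a word $W$, let $W^c$ be the string obtained by writing
$a_u^c$ for the first occurrence and $b_u^c$ for the second occurrence of each item $u$.
The \emph{segment} of $W$ is
$$
\begin{array}{ll}
W^N \;\cdots\; W^2 \; W^1 & \text{if $W$ is in track $1$,}\\[2pt]
W^1 \; W^2 \;\cdots\; W^N & \text{if $W$ is in any other track.}
\end{array}
$$
The map $G_i$ is the concatenation of the segments of the words in track $i$.
By (L1), each map is a permutation of the markers.
The maps have $B$ segments in total, whatever the value of $N$.
Figure~\ref{fig:ex} shows an example.

\begin{figure}[htb]
\centering\small
$$
\begin{array}{ll}
\text{track 1:} & 1\,2\,1\,2, \quad 3\,4\,3\,4, \quad 5\,6\,5\,6\\
\text{track 2:} & 1\,3\,1\,5\,3\,5, \quad 2\,6\,2\,4\,6\,4
\end{array}
$$
(a)
$$
\begin{array}{ll}
G_1: &
[\,a_1^2 a_2^2 b_1^2 b_2^2 \;\; a_1^1 a_2^1 b_1^1 b_2^1\,]\;
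[\,a_3^2 a_4^2 b_3^2 b_4^2 \;\; a_3^1 a_4^1 b_3^1 b_4^1\,]\;
[\,a_5^2 a_6^2 b_5^2 b_6^2 \;\; a_5^1 a_6^1 b_5^1 b_6^1\,]\\[4pt]
G_2: &
[\,a_1^1 a_3^1 b_1^1 a_5^1 b_3^1 b_5^1 \;\; a_1^2 a_3^2 b_1^2 a_5^2 b_3^2 b_5^2\,]\;
[\,a_2^1 a_6^1 b_2^1 a_4^1 b_6^1 b_4^1 \;\; a_2^2 a_6^2 b_2^2 a_4^2 b_6^2 b_4^2\,]
\end{array}
$$
(b)
$$
\begin{array}{c}
a_1^2 b_1^2 \quad a_1^1 b_1^1 \quad a_4^2 b_4^2 \quad
a_4^1 b_4^1 \quad a_5^2 b_5^2 \quad a_5^1 b_5^1\\[4pt]
a_1^1 b_1^1 \quad a_5^1 b_5^1 \quad a_1^2 b_1^2 \quad
a_5^2 b_5^2 \quad a_4^1 b_4^1 \quad a_4^2 b_4^2
\end{array}
$$
(c)
\caption{\small%
(a) The $2$-layout that Section~\ref{sec:msr2} builds from
$(x \lor y) \land (\bar x \lor y) \land (x \lor \bar y)$,
with the six literal occurrences numbered from left to right.
(b) The maps for $N=2$, with segments in brackets.
An unintended strip such as $\langle a_1^2, a_3^2 \rangle$ is possible,
but it crosses a segment boundary.
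(c) The strips given by the independent set $\{1,4,5\}$.}
\label{fig:ex}
\end{figure}

The next two lemmas relate independent sets to solutions of \msr{d}.

\begin{lemma}\label{lem:complete}
If the layout has an independent set of size $k$,
then the maps have a solution of total strip length $2Nk$.
\end{lemma}

\begin{proof}
Let $I$ be the independent set, and keep exactly the markers of the items in $I$.
Let $u \in I$ and $1 \le c \le N$.
In every map, $a_u^c$ precedes $b_u^c$ inside one string $W^c$.
Each marker between them belongs to an item that conflicts with $u$,
and is therefore deleted.
So the $Nk$ pairs $\langle a_u^c, b_u^c \rangle$ are the strips of a solution.
\end{proof}

\begin{lemma}\label{lem:sound}
From any solution of total strip length $l$,
one can find in polynomial time an independent set of size at least $(l/2 - B)/N$.
\end{lemma}

\begin{proof}
Call an ordered pair $(\mu,\nu)$ of markers an \emph{adjacency}
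if $\nu$ directly follows $\mu$ in a strip.
Then in every map $\mu$ precedes $\nu$, and no marker between them is kept.
A strip of length $s \ge 2$ has $s-1 \ge s/2$ adjacencies,
so there are at least $l/2$ adjacencies in total.

Call an adjacency $(\mu,\nu)$ \emph{crossing}
if $\mu$ and $\nu$ lie in different segments of some map.
In that map, $\mu$ is the last kept marker of its segment.
There are $B$ segments, and $\mu$ determines $\nu$,
so at most $B$ adjacencies are crossing.

Now let $(\mu,\nu)$ be an adjacency that is not crossing.
The items of $\mu$ and $\nu$ lie in the same word in every track,
so by (L2) they are the same item $u$.
Let $c$ and $c'$ be the superscripts of $\mu$ and $\nu$.
The order in $G_1$ gives $c \ge c'$, and the order in $G_2$ gives $c \le c'$.
Hence $(\mu,\nu) = (a_u^c, b_u^c)$.

For each $c$, let $I_c$ be the set of items $u$ such that $(a_u^c,b_u^c)$ is an adjacency.
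We have shown that $|I_1| + \cdots + |I_N| \ge l/2 - B$.
Each $I_c$ is independent:
if $u,v \in I_c$ and $v$ occurred between the two occurrences of $u$ in a word $W$,
then a kept marker of $v$ would lie between $a_u^c$ and $b_u^c$ in $W^c$.
Return a largest set $I_c$.
\end{proof}

\subsection{AP-reduction to \msr{d}}

Say that a maximization problem X is \emph{encoded by $d$-layouts}
if each instance of X can be turned in polynomial time into a $d$-layout
whose $k^*$ equals the optimum of the instance,
and each independent set of size $k$ can be turned in polynomial time
into a solution of value at least $k$.

\begin{lemma}\label{lem:transfer}
Let $d \ge 2$, and let \textup{X} be encoded by $d$-layouts.
Then \textup{X} AP-reduces to the basic version of \msr{d}.
Moreover, if \textup{X} is NP-hard to approximate within any constant less than $\rho$,
then so is the basic version of \msr{d}.
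\end{lemma}

\begin{proof}
Fix rationals $r' > r \ge 1$, and put $\epsilon = 1/r - 1/r'$.
Given an instance of X, form its layout
and construct the maps with $N = \lceil B/\epsilon \rceil$.
This takes polynomial time.
By Lemma~\ref{lem:complete},
an $r$-approximate solution for the maps has total strip length $l \ge 2Nk^*/r$.
Lemma~\ref{lem:sound} then gives an independent set of size at least
$$
\frac{k^*}{r} - \frac{B}{N}
\;\ge\; \frac{k^*}{r} - \epsilon k^*
\;=\; \frac{k^*}{r'},
$$
and hence an $r'$-approximate solution for X.
Taking $r' = 2r-1$ for $r>1$ gives an AP-reduction with $\alpha = 2$.
Taking $r < r' < \rho$ gives the second statement.
\end{proof}

\section{\msr{2} is APX-hard}
\label{sec:msr2}

\begin{lemma}\label{lem:sat}
\sat\ is encoded by $2$-layouts.
\end{lemma}

\begin{proof}
The items are the occurrences of literals in the formula.

Track 1 has a word for each clause.
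If the items of the clause are $u_1,\ldots,u_q$, the word is
$$
u_1 \cdots u_q \; u_1 \cdots u_q.
$$
Any two items of this word conflict.

Track 2 has a word for each variable that occurs in the formula.
If the variable occurs with only one sign,
write each of its items twice in a row; this creates no conflict.
Otherwise, since the variable has at most three items,
one sign is carried by a single item $u$,
and the other sign by an item $v$ and possibly a further item $w$.
The word is then
$$
v\;u\;v\;w\;u\;w,
$$
with $w$ omitted if it does not exist.
In this word $u$ conflicts with $v$ and with $w$, but $v$ does not conflict with $w$.

Condition (L1) is clear, and (L2) holds because no clause mentions a variable twice.
Two items conflict exactly when they are in the same clause or are opposite literals.
Thus the literals in an independent set of size $k$ can all be made true,
and they then satisfy $k$ different clauses.
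Conversely, if an assignment satisfies $k$ clauses,
then choosing one true literal from each gives an independent set of size $k$.
\end{proof}

Repeating track 2 changes no conflicts,
so \sat\ is encoded by $d$-layouts for every $d \ge 2$.
By Lemma~\ref{lem:transfer} and the hardness of \sat,
the basic version of \msr{d} is APX-hard for every $d \ge 2$,
and bound (1) of Theorem~\ref{thm:main} holds.

\section{Lower bounds for \msr{3}, \msr{4}, and \msr{d}}
\label{sec:msrd}

\begin{lemma}\label{lem:dm}
\dm{d} is encoded by $d$-layouts.
\end{lemma}

\begin{proof}
The items are the hyper-edges.
Track $i$ has a word for each non-isolated vertex in $V_i$.
If $e_1,\ldots,e_q$ are the hyper-edges containing the vertex, the word is
$$
e_1 \cdots e_q \; e_1 \cdots e_q.
$$
Condition (L1) holds because each hyper-edge has exactly one vertex in $V_i$,
and (L2) holds because distinct hyper-edges differ in some coordinate.
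Two hyper-edges conflict exactly when they share a vertex,
so the independent sets are the sets of pairwise-disjoint hyper-edges.
\end{proof}

By Lemma~\ref{lem:transfer},
the lower bounds $95/94$, $48/47$, and $\Omega(d/\log d)$ for \dm{d}
pass to \msr{d} with the same $d$.
These are bounds (2), (3), and (4), and Theorem~\ref{thm:main} is proved.

\section{Concluding remarks}
\label{sec:remarks}

Lemmas \ref{lem:transfer} and~\ref{lem:dm} apply equally
to any better lower bound for \dm{d}.
A recent preprint of Hu \etal~\cite[Theorem~28]{HMW+26}
gives the bound $(1-\epsilon)d/8$, assuming P $\ne$ NP,
for every fixed $0<\epsilon<1$ and all sufficiently large $d$.
With that result, bound (4) becomes $\Omega(d)$,
which matches the $2d$-approximation of~\cite{CFJZ09} up to a constant factor.
The reduction to \msr{(d+2)} in~\cite{Ji11} would give this consequence too.
Theorem~\ref{thm:main} does not depend on it.

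In $\delta$-gap-\msr{d}~\cite{BFR13,Ji11},
consecutive markers of a strip may be separated by at most $\delta$ deleted markers in each map.
Here we do not require strips to be maximal.
The strips in Lemma~\ref{lem:complete} have gaps at most $2$
for formulas with two literals per clause,
and at most $1$ for hypergraphs with two hyper-edges per vertex.
Since Lemma~\ref{lem:sound} applies to all solutions,
bound (1) also holds under the gap constraint for every $\delta \ge 2$,
and bounds (2) and (3) hold for every $\delta \ge 1$.

\end{document}
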